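# Spectral method for metric perturbations of black holes: exponential convergence on every subextremal Kerr background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The METRICS approach of Chung, Wagle and Yunes obtains Kerr quasinormal modes directly from the ten linearized Einstein equations. Its accuracy has so far been established by numerical comparison, for selected modes and spins. We change its gauge, radial contour and basis, and prove that the resulting method converges for every subextremal spin and every quasinormal mode of nonzero frequency. With $O(N^2)$ unknowns, as in the original truncation of order $N$, (i) the frequency error is $O(e^{-cN})$, and (ii) the metric error is $O(e^{-cN})$ on every bounded part of the exterior, including the future horizon. A threshold on the smallest singular value of one rectangular matrix recovers exactly the Teukolsky spectrum in any compact frequency window, with no gauge modes or other spurious frequencies. The algorithm neither decouples nor separates the field equations.

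## I. Introduction

The last stage of a black hole merger is described by the quasinormal modes (QNMs) of the remnant, whose frequencies provide a test of general relativity. For a Kerr black hole, they are usually computed from the Teukolsky equation [1] by Leaver's method [2]. This route depends on special properties of the Kerr geometry, and it yields the metric only after a separate reconstruction.

A second route discretizes the linearized Einstein equations themselves. Chung, Wagle and Yunes [3] did so in the Regge-Wheeler gauge, in an approach called METRICS. They obtained the fundamental quadrupole frequency to a relative error below $10^{-5}$ for spins up to $0.95$, and a Teukolsky function with a mismatch of about one percent. A related method appeared in [4], and METRICS has since been applied to modified gravity [5]. Its latest version [6] adds hyperboloidal slicing and the harmonic gauge. It reaches fractional errors of about $10^{-7}$ for the fundamental mode and $10^{-5}$ for the first overtone, again for spins up to $0.95$.

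These works observe exponential convergence at the resolutions they test. To our knowledge, convergence has not been proved for any such metric-based method. There are three obstacles. The gauge must be attainable and leave no residual freedom. The equations are overdetermined, so a small residual must be shown to imply a nearby QNM. Finally, infinity is an irregular singular point, so the usual argument for geometric convergence of polynomial expansions does not apply.

We remove these obstacles by using an algebraic null gauge, a complex radial ray, and a basis of exponentials with dyadic decay rates. Theorem 1 proves exponential convergence of the frequencies and excludes spurious ones. Theorem 2 recovers the metric at real radii. The results are analytical, and we report no numerical experiments.

Several ingredients come from earlier work.

- Complex scaling was used to define scalar Kerr QNMs rigorously in [7], and to solve the Teukolsky equation numerically in [8]. The treatment of the horizon by regularity follows [9].
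- Transport hierarchies in radiation gauges are developed in [10–12]. Metric modes with $\mathrm{Im}\,\omega\ge0$ are analyzed through the Teukolsky equation in [13].
- Rectangular truncations are a known way to avoid spectral pollution [14].
- The radial basis is of Takenaka-Malmquist-Kautz type [15], and geometrically spaced poles go back to Newman [16].

Our contribution is a stability estimate for the ten equations at damped frequencies, together with the convergence theorems it yields.

Section II sets up the perturbations. Section III defines the algebraic problem and states the main theorem. Section IV proves stability, Sec. V proves convergence of the frequencies, and Sec. VI extracts the metric. Section VII discusses the scope of the results.

We use signature $(-,+,+,+)$, set $M=1$, and fix a spin $|a|<1$ and an azimuthal number $m\in\mathbb Z$. The positive constants $C,c,p$ may change from line to line and never depend on $N$. The Appendix lists the main symbols.

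## II. Metric perturbations of a Kerr black hole

### A. Background and Teukolsky operators

In ingoing Kerr coordinates,

$$
ds^2=-\Big(1-\frac{2r}{\Sigma}\Big)(dv-a\sin^2\theta\,d\varphi)^2+2(dv-a\sin^2\theta\,d\varphi)(dr-a\sin^2\theta\,d\varphi)+\Sigma\,d\Omega^2 .
\tag{1}
$$

Here $\Sigma=\zeta\bar\zeta$, with $\zeta=r-ia\cos\theta$ and $\bar\zeta=r+ia\cos\theta$. We also write $\Delta=(r-r_+)(r-r_-)$ and $r_\pm=1\pm\sqrt{1-a^2}$. When $r$ is complex, barred quantities are continued analytically from real $r$.

The proofs use the null tetrad

$$
e_1=\partial_r,\qquad
e_2=-\frac{(r^2+a^2)\partial_v+\frac12\Delta\partial_r+a\partial_\varphi}{\Sigma},\qquad
e_3=\frac{\partial_\theta-i\csc\theta\,\partial_\varphi-ia\sin\theta\,\partial_v}{\sqrt2\,\bar\zeta},\qquad e_4=\bar e_3 .
\tag{2}
$$

This is the image of the Kinnersley tetrad under the Boyer-Lindquist isometry $(t,\phi)\to(-t,-\phi)$. The standard Newman-Penrose formulas therefore apply, with $\kappa=\sigma=\epsilon=0$ and $\rho=-1/\zeta$. The equatorial reflection $P:\theta\to\pi-\theta$ is also an isometry. It fixes $e_1,e_2$ and sends $e_3$ to $-e_4$.

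We write each field as $e^{-i\omega(v-r)}f$, where the *profile* $f$ is independent of $v$ and proportional to $e^{im\varphi}$. On profiles, $e_1$ acts as

$$D=\partial_r+i\omega .$$

Let $K=(r^2+a^2)\omega-am$. Substituting $R_s=\Delta^{-s}\exp(i\omega r-i\int K\,dr/\Delta)\,\psi$ in the Teukolsky equation of spin $s$ gives $O_s\psi=0$, where

$$
O_s=\Delta D^2+[(1-s)\Delta'-2iK]D+2i(2s-1)\omega r-s-\Lambda_s,
\tag{3}
$$

$$
\Lambda_s=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(m+s\cos\theta)^2}{\sin^2\theta}+a^2\omega^2\sin^2\theta+2a\omega s\cos\theta-2am\omega .
\tag{4}
$$

The operators $\Lambda_s$ and $O_s$ commute, and $P\Lambda_s=\Lambda_{-s}P$. The Frobenius exponents of $O_{-2}$ at $r_+$ are $0$ and

$$\gamma=-2+\frac{2iK(r_+)}{r_+-r_-}.$$

### B. Boundary conditions

We work on the ray

$$
r=r_++\eta x,\qquad \eta=e^{3\pi i/4},\qquad x\ge0 .
\tag{5}
$$

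It crosses the imaginary axis at $ir_+$. Since $|a|<r_+$, neither the ray nor the region between it and the real exterior contains a zero of $\Sigma$. On the ray, $|\zeta|,|\bar\zeta|\ge c(1+x)$.

An outgoing profile behaves as $e^{i\omega r}\propto e^{-\varpi x}$, up to a power, where $\varpi=-i\eta\omega$. It decays when $\omega$ lies in

$$
\mathcal W=\{\omega\neq0:\ -3\pi/4<\arg\omega<\pi/4\}=\{\mathrm{Re}\,\varpi>0\}.
$$

Let $Q$ be the set of $\omega\in\mathcal W$ for which $O_{-2}\psi=0$ has a nonzero separated solution that is regular on the sphere, analytic at $r_+$, and decaying on the ray. These are the gravitational QNM frequencies. Decay on the ray is the outgoing condition, continued from $\mathrm{Im}\,\omega>0$. Analyticity at $r_+$ is the ingoing condition. In the exceptional case where $\gamma$ is a positive integer, we take horizon regularity as the definition, as in [9].

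The set $\mathcal W$ contains every nonzero frequency in the closed fourth quadrant. The symmetry $(\omega,m)\to(-\bar\omega,-m)$ supplies the mirror modes.

Let $\mathcal S$ denote the smooth profiles on $[0,\infty)\times S^2$, of any given tensor type or spin weight, for which all the norms

$$
\|f\|_k=\sum_{i+j+l\le k}\|x^i\partial_x^j\nabla_{S^2}^{\,l}f\|_{L^2(dx\,d\Omega)}
$$

are finite. Tensor components refer to $dv$, $dr$ and the round sphere. We put $\|f\|=\|f\|_0$.

We write $f\lesssim f'$ if, for each $j$, there are $k$ and $C$ with $\|f\|_j\le C\|f'\|_k$, locally uniformly in $\omega\in\mathcal W$. By Sobolev's inequality, weighted supremum norms give the same relation. Multiplication by $\Sigma^{\pm1}$ and passage to tetrad components are isomorphisms of $\mathcal S$.

The Cauchy-Schwarz inequality and Sobolev interpolation give, for each $j$ and some $k$,

$$
\|f\|_j\le C\|f\|^{1/4}\|f\|_k^{3/4}.
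\tag{6}
$$

For $\omega\in\mathcal W$, the operator $D=\eta^{-1}(\partial_x-\varpi)$ is invertible on $\mathcal S$, with

$$
D^{-1}f(x)=-\eta\int_0^\infty e^{-\varpi t}f(x+t)\,dt .
\tag{7}
$$

### C. Gauge and ansatz

We impose $h_{r\mu}=0$, with no condition on the trace, and set

$$
h_{\mu\nu}=\Sigma^{-3}e^{-i\omega(v-r)}u_{\mu\nu},\qquad u_{r\mu}=0 .
\tag{8}
$$

The six unknowns are $u_{vv}$, $u_{vA}$ and $u_{AB}$, where $A,B$ are indices on the sphere. Let $\mathcal S^\pm$ be the set of such $u\in\mathcal S$ with $Pu=\pm u$.

To analyze this gauge, assign to each tetrad component a *boost weight*, the number of lower indices 1 minus the number of lower indices 2. Only $e_1$ has positive weight. Up to conjugation, the only spin coefficient of weight two is $\kappa$, and those of weight one are $\rho,\sigma,\epsilon$. Since $\kappa=\sigma=\epsilon=0$, we obtain the following rule.

*Weight rule.* A covariant derivative raises the boost weight by at most one. The part that raises it by exactly one preserves spin weight, and is linear in $D,\rho,\bar\rho$ with constant coefficients.

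Also $D\rho=\rho^2$ and $D\bar\rho=\bar\rho^2$ for the background functions. We call a *transport operator* any nonzero constant multiple of $D+A_1$ or $D^2+A_1D+A_2$, where $A_j$ is a homogeneous polynomial of degree $j$ in $\rho,\bar\rho$.

**Lemma 1.** For $\omega\in\mathcal W$, every transport operator $\mathcal T$ is a bijection of $\mathcal S$, and $f\lesssim\mathcal Tf$.

*Proof.* Consider the second-order case. Put $F=e^{-\varpi x}f$ and $Y=(F,(1+x)\partial_xF)$. Since $A_j=O((1+x)^{-j})$, the equation $\mathcal Tf=f'$ becomes

$$
\partial_xY=\frac{\mathsf A}{1+x}\,Y+\big(0,\ \mathrm{const}\cdot(1+x)e^{-\varpi x}f'\big),
$$

with $\mathsf A$ bounded. By Gronwall's inequality, the propagator from $x+t$ back to $x$ has norm at most $(1+t)^C$. There is therefore exactly one exponentially decaying $Y$, obtained by integrating from infinity. It satisfies

$$
|f(x)|+|Df(x)|\le C(1+x)\int_0^\infty e^{-t\,\mathrm{Re}\,\varpi}(1+t)^{C}|f'(x+t)|\,dt .
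$$

This bounds every weighted supremum norm of $f$ and $Df$. Higher radial derivatives follow from the equation. Angular derivatives solve the same equation with sources containing fewer angular derivatives, and are bounded by induction. The first-order case is the same with $Y=F$. ∎

**Lemma 2.** Let $\omega\in\mathcal W$, and let $h$ be any symmetric tensor with profile in $\mathcal S$. There is exactly one $\xi$ with profile in $\mathcal S$ for which $(h+\mathcal L_\xi g)_{r\mu}=0$.

*Proof.* The tetrad equations are $\nabla_1\xi_b+\nabla_b\xi_1=-h_{1b}$. By the weight rule, $b=1$ is a transport equation for $\xi_1$. Next, $b=3,4$ are transport equations for $\xi_3,\xi_4$, with sources involving $\xi_1$. Finally, $b=2$ is a transport equation for $\xi_2$, with a source involving the other three components. Apply Lemma 1 in this order. ∎

The ansatz (8) thus contains exactly one representative of each gauge class. In particular, it contains no nonzero pure-gauge perturbation.

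## III. The linearized Einstein equations as an algebraic problem

### A. Conversion to a rectangular matrix

Let $R^{(1)}_{\mu\nu}[h]$ be the linearized Ricci tensor, and define

$$
E(\omega)u=\Sigma^q e^{i\omega(v-r)}R^{(1)}[h].
\tag{9}
$$

The metric (1) and its inverse are polynomial in $r$ and in the Cartesian coordinates of $S^2$, apart from powers of $\Sigma$. We fix $q$ large enough to clear these denominators. Then $E(\omega)$ has polynomial coefficients and is quadratic in $\omega$. We retain all ten components.

For $N\ge2$, put

$$J=\lceil\log_2N\rceil,\qquad \ell_N=|m|+\lceil N/J\rceil .$$

The radial trial space is

$$
\mathcal R_N=\mathrm{span}\{x^ie^{-2^jx}:\ 0\le i<N,\ 0\le j\le J\}.
\tag{10}
$$

Let $\lambda_1,\lambda_2,\dots$ run cyclically through $1,2,4,\dots,2^J$. The functions $\phi_n$ with Laplace transforms

$$
\hat\phi_n(z)=\frac{\sqrt{2\lambda_n}}{z+\lambda_n}\prod_{i<n}\frac{z-\lambda_i}{z+\lambda_i}
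\tag{11}
$$

are orthonormal in $L^2(0,\infty)$ [15]. The first $N(J+1)$ of them span $\mathcal R_N$.

Let $X_N\subset\mathcal S^\pm$ be spanned by products of these functions with the scalar, vector and tensor spherical harmonics of degree $\ell\le\ell_N$, azimuthal number $m$, and the chosen parity. The two parities together have $(6+o(1))N^2$ unknowns, as does the truncation of order $N$ in [3].

Because $E$ has polynomial coefficients, there is a fixed $b$ such that $E(\omega)X_N\subset Y_N$. Here $Y_N$ is the ten-component space with $i<N+b$ and $\ell\le\ell_N+b$, and the same $J$. In orthonormal bases, the map $E(\omega):X_N\to Y_N$ is a rectangular matrix

$$
\mathbb D_N(\omega)=\mathbb D_0+\omega\mathbb D_1+\omega^2\mathbb D_2 .
\tag{12}
$$

Its entries are finite sums of elementary integrals. No row is discarded, so $|\mathbb D_N(\omega)\mathbf u|=\|E(\omega)u\|$ holds exactly, where $\mathbf u$ is the coefficient vector of $u$.

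**Lemma 3.** For each $k$, there are $C,p$ such that $\|f\|_k\le CN^p\|f\|$ on $X_N$ and on $Y_N$. Moreover, $|\phi_n(x)|\le e^{CN}$ for complex $|x|\le1$ and $n\le N(J+1)$.

*Proof.* The derivative $\partial_x$ is triangular in the basis $\phi_n$. Integration by parts and $\phi_n(0)=\sqrt{2\lambda_n}$ show that its entries have modulus at most $2^{J+1}\le4N$.

On the imaginary axis, $|\hat\phi_n'|\le2n|\hat\phi_n|$. Hence $\|x\phi_n\|\le2n$ by Plancherel's theorem. Multiplication by $x$ increases the allowed power of $x$ by one. An angular derivative costs a factor $O(N)$. Iterating these bounds proves the first claim.

For the second, invert (11) on the circle $|z|=4N$. There the product is bounded by $\exp(\sum_i\lambda_i/N)\le e^{4N}$, and $|e^{zx}|\le e^{4N}$. ∎

### B. Convergence theorem

Let $\sigma_1(N,\omega)\le\sigma_2(N,\omega)\le\cdots$ be the singular values of (12). Define

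$$
\mathcal K(\omega)=\{\psi\in\mathcal S:O_{-2}\psi=0\},\qquad
\mathcal M^\pm(\omega)=\{u\in\mathcal S^\pm:E(\omega)u=0\},
$$

and $d(\omega)=\min\{1,\mathrm{dist}(\omega,Q)\}$.

**Theorem 1.** Fix $|a|<1$, $m\in\mathbb Z$, either parity, and a compact set $Z\subset\mathcal W$. The set $Q$ is discrete in $\mathcal W$, and the following statements hold for all sufficiently large $N$.

1. There is an integer $\nu$, independent of $N$, such that
$$\sigma_1(N,\omega)\ge cN^{-p}d(\omega)^\nu\qquad(\omega\in Z).$$

2. If $\omega_*\in Q$, then $n_*=\dim\mathcal K(\omega_*)=\dim\mathcal M^\pm(\omega_*)$ is finite and positive, and
$$\sigma_{n_*}(N,\omega_*)\le Ce^{-cN},\qquad \sigma_{n_*+1}(N,\omega_*)\ge cN^{-p}.$$

3. Take a closed disc in $\mathcal W$, centered at $\omega_*\in Q$ and containing no other point of $Q$. Let $(\omega_N,u_N)$ minimize $\|E(\omega)u\|$ over $\omega$ in the disc and unit vectors $u\in X_N$. Let $u_N^*$ be the orthogonal projection of $u_N$ onto $\mathcal M^\pm(\omega_*)$. Then
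$$|\omega_N-\omega_*|+\|u_N-u_N^*\|\le Ce^{-cN}.$$

4. The set $\{\omega\in Z:\sigma_1(N,\omega)\le e^{-\sqrt N}\}$ contains $Q\cap Z$ and lies within distance $Ce^{-c\sqrt N}$ of it. In particular, it is empty if $Q\cap Z$ is empty.

Statement 4 locates all the modes in a window without an initial guess, and statement 3 refines each of them. The minimization in statement 3 is a least-squares problem of the kind treated with the Moore-Penrose inverse in [3].

## IV. Stability of the linearized Einstein equations

### A. The Teukolsky operator on the ray

Let $\mathcal A$ consist of finite sums of products $f(x)S(\theta,\varphi)$ with the following properties.

- The function $f$ is holomorphic in the half-plane $\mathrm{Re}\,r>1$. For some $\varepsilon>0$, it is also holomorphic near the sector $|\arg(x+\varepsilon)|\le\varepsilon$, where $|f|\le Ce^{-\varepsilon|x|}$.
- The spherical harmonic coefficients of $S$ are $O(e^{-c\ell\ln\ell})$.

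Then $\mathcal A\subset\mathcal S$. This class is preserved by $P$, by differential operators with polynomial coefficients, and by $D^{-1}$. For $D^{-1}$, use (7) in the sector and the equation $D(D^{-1}f)=f$ in the half-plane.

**Proposition 1.** The set $Q$ is discrete in $\mathcal W$. The space $\mathcal K(\omega)$ is finite dimensional, is contained in $\mathcal A$, and is nonzero exactly when $\omega\in Q$. Given $j$ and a compact $Z\subset\mathcal W$, there are $C,k',\nu$ such that every $\psi\in\mathcal S$ satisfies

$$
d(\omega)^\nu\|\psi\|_j\le C\|O_{-2}(\omega)\psi\|_{k'}\qquad(\omega\in Z),
\tag{13}
$$

$$
\inf_{\psi_*\in\mathcal K(\omega_*)}\|\psi-\psi_*\|_j\le C\|O_{-2}(\omega_*)\psi\|_{k'}\qquad(\omega_*\in Q\cap Z).
\tag{14}
$$

*Proof.* Enlarge $Z$ to the closure of a connected open set that meets $\mathrm{Im}\,\omega>0$, keeping it compact in $\mathcal W$. Write $\Lambda=\Lambda_{-2}$. Its value $\Lambda^0$ at $a\omega=0$ has eigenvalues $\ell(\ell+1)-4>0$, and $\Lambda-\Lambda^0$ is a polynomial of degree at most two in $\cos\theta$.

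*Step 1: a Fredholm problem.* The identity $[D^k,r]=kD^{k-1}$ holds for every integer $k$. It gives

$$
D^kO_{-2}D^{-k}=O_{-2}+k\Delta'D-4ik\omega r+k(k+5)-2i\omega k(k+4)D^{-1}.
\tag{15}
$$

Take $k$ large and even, and set $x_0=(r_+-r_-)/\eta$, so that $\Delta=\eta^2x(x+x_0)$. On the ray, the right side of (15) is

$$
x(x+x_0)(\partial_x^2-\varpi^2)+b_k(x)\partial_x+c_k(x)-\Lambda-2i\omega k(k+4)D^{-1}.
$$

The functions $b_k,c_k$ are affine in $x$, and $b_k(0)=x_0(k+1-\gamma)$. Dividing by $-(x+x_0)$ gives

$$
L=-x^{-k}\partial_x\,x^{k+1}\partial_x+\varpi^2x+\frac{\Lambda^0}{x+x_0}+B(x)\partial_x+\mathcal C,
\tag{16}
$$

where

$$|B(x)|\le|\gamma|+C_k\frac{x}{1+x}.$$

The operator $\mathcal C$ is bounded on $\mathcal H=L^2(x^kdx\,d\Omega)$ and holomorphic in $\omega$. For the $D^{-1}$ term, this follows from (7) and Young's inequality, because $x^k$ is increasing.

Let $\mathcal V$ be the completion of $\mathcal S$ in the norm

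$$
\|w\|_{\mathcal V}^2=\int x^k\Big[x|\partial_xw|^2+(1+x)|w|^2+\frac{|(\Lambda^0)^{1/2}w|^2}{1+x}\Big]dx\,d\Omega .
$$

Hardy's inequality reads

$$
\int x^{k-1}|w|^2\le\frac4{k^2}\int x^{k+1}|\partial_xw|^2 .
\tag{17}
$$

It shows that $L:\mathcal V\to\mathcal V^*$ is bounded. The embedding $\mathcal V\subset\mathcal H$ is compact. Indeed, (17) controls the region near $x=0$, the weight $1+x$ controls infinity, and Rellich's theorem applies in between.

Choose a smooth phase $\vartheta(x)$ equal to $-3\pi/8$ for $x\le X$, equal to $-\arg\varpi$ for $x\ge X+1$, and monotone in between. The argument of $(x+x_0)^{-1}$ lies in $(0,3\pi/4]$ and tends to zero. For large $X$, therefore,

$$
\cos\vartheta\ge c_0,\qquad
\mathrm{Re}\,\frac{e^{i\vartheta}}{x+x_0}\ge\frac c{1+x},\qquad
\mathrm{Re}\,(e^{i\vartheta}\varpi^2)\ge c\quad(x\ge X+1).
$$

Here $c_0>0$ depends only on $Z$. Require $k>1+4\sup_Z|\gamma|/c_0$.

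Multiply $Lw$ by $x^ke^{i\vartheta}\bar w$, integrate, and take the real part. The first three terms in (16) control $\|w\|_{\mathcal V}^2$ up to $C\|w\|^2_{\mathcal H}$, with coefficient at least $c_0$ on the radial derivative. By (17),

$$
|\gamma|\int x^k|\partial_xw||w|\le\frac{2|\gamma|}k\int x^{k+1}|\partial_xw|^2\le\frac{c_0}2\int x^{k+1}|\partial_xw|^2 .
$$

The rest of the $B$ term and the term containing $\vartheta'$ are bounded by $C\int x^{k+1/2}|\partial_xw||w|$. They are absorbed by the Cauchy-Schwarz inequality. Thus

$$
\mathrm{Re}\int x^ke^{i\vartheta}\bar w\,Lw\ \ge\ c\|w\|_{\mathcal V}^2-C\|w\|_{\mathcal H}^2 .
$$

By the Lax-Milgram theorem and the compact embedding, $L(\omega):\mathcal V\to\mathcal V^*$ is a holomorphic Fredholm family of index zero.

*Step 2: the kernel.* For large $t>0$, the operator $(\Lambda+t)^{-1}$ is bounded and injective on $\mathcal V$, and commutes with $L$. It preserves the finite-dimensional space $\ker L$. Hence $\Lambda$ acts on $\ker L$, and every $w\in\ker L$ takes values in a finite-dimensional $\Lambda$-invariant space $W$ of angular functions.

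Set $\psi=D^{-k}w\in\mathcal H$. Then $D^kO_{-2}\psi=0$ for $x>0$. Nonzero solutions of $D^kf=0$ grow exponentially, whereas $O_{-2}\psi$ is tempered. So $O_{-2}\psi=0$. This is a system of ordinary differential equations with values in $W$, to which we apply the standard local theory [17].

At $x=0$, its exponents are $0$ and $\gamma$. A nonanalytic solution contains a leading singular term $x^\mu$ or $x^\mu\ln x$, with $\mathrm{Re}\,\mu\le|\gamma|$. Its $k$th derivative is not in $\mathcal H$, since $k>2|\gamma|+1$. Thus $\psi$ is analytic at $r_+$. It extends to $\mathrm{Re}\,r>1$, because the only other finite singular point is $r_-<1$.

At infinity, the solutions behave as $e^{\pm\varpi x}$ times powers, in a narrow sector around the ray. Membership in $\mathcal H$ selects the decaying ones.

For the angular dependence, let $T_\ell$ be the norm of the part of degree at least $\ell$ of a basis of $W$. The operator $\Lambda-\Lambda^0$ changes the degree by at most two, so

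$$[\ell(\ell+1)-4]\,T_\ell\le C\,T_{\ell-2}.$$

It follows that $T_\ell\le C^\ell/\ell!$.

We have shown that $\ker L=D^k\mathcal K(\omega)$ and $\mathcal K(\omega)\subset\mathcal A$. If $\mathcal K(\omega)\ne0$, it contains an eigenvector of $\Lambda$, which is a separated mode. Conversely, a separated mode lies in $\mathcal S$ by the same asymptotics. So $L(\omega)$ is invertible exactly when $\omega\notin Q$.

*Step 3: estimates.* Whiting's theorem [18] states that the Teukolsky equation has no QNM with $\mathrm{Im}\,\omega>0$ when $|a|<1$. Thus $L$ is invertible somewhere in $Z$. By the analytic Fredholm theorem, $L^{-1}$ is meromorphic. Consequently $Q$ is discrete, and

$$d(\omega)^\nu\|w\|_{\mathcal H}\le C\|Lw\|_{\mathcal H}\qquad(\omega\in Z).$$

At a point of $Q$, the closed range of $L$ gives instead $\mathrm{dist}_{\mathcal H}(w,\ker L)\le C\|Lw\|_{\mathcal H}$.

Apply these bounds to $w=D^k(\Lambda+t)^j\psi$, for which

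$$Lw=-(x+x_0)^{-1}D^k(\Lambda+t)^jO_{-2}\psi .$$

For $i\ge0$, Eq. (7) and the inequalities of Young and Hardy give

$$
\|x^iD^{-1}f\|\le C\|x^if\|,\qquad \|x^iD^{-1}f\|\le C\|x^{i+1}f\| .
$$

Hence $\|x^iD^lf\|\le C\|D^kf\|_{\mathcal H}$ whenever $i,l\le k/2$. Elliptic estimates for $\Lambda+t$ control the angular derivatives. Taking $k\ge2j$ proves (13). It also proves (14), because $\Lambda+t$ is a bijection of $\mathcal K(\omega_*)$. ∎

Setting $k=-4$ in (15), and using $P\Lambda_2=\Lambda_{-2}P$, gives the Teukolsky-Starobinsky relation

$$
D^4P\,O_{2}=O_{-2}\,D^4P .
\tag{18}
$$

### B. From curvature to the metric

Let $Tu$ be the profile of the linearized Weyl component $C^{(1)}_{1313}$. Up to a constant, this is the usual master variable $\Delta^{-2}\zeta^4\Psi_4$. We use three published facts. The reflection relating (2) to the Kinnersley tetrad exchanges the labels $s=\pm2$ in their usual statements.

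**(F1)** For every $u$, whether or not it solves the field equations,

$$O_{-2}Tu=\mathsf S\,E(\omega)u .$$

Here $\mathsf S$ is a second-order differential operator whose only denominators are powers of $\zeta$ and $\bar\zeta$ [1,19].

**(F2)** When $h_{1b}=0$, the scalar $Tu$ is a nonzero constant times $(D-\bar\rho)^2h_{33}$ [19,20].

**(F3)** If $O_2\Phi=0$, the following complex tensor solves the linearized vacuum equations [19,20]:

$$
\begin{aligned}
h^\Phi_{\mu\nu}={}&-e_{1\mu}e_{1\nu}(\delta+2\beta+\bar\pi-\tau)(\delta+4\beta+3\tau)\Phi-e_{3\mu}e_{3\nu}(D-\rho)(D+3\rho)\Phi\\
&+e_{1(\mu}e_{3\nu)}\big[(D+\bar\rho-\rho)(\delta+4\beta+3\tau)+(\delta+4\beta-2\bar\pi-\tau)(D+3\rho)\big]\Phi .
\end{aligned}
\tag{19}
$$

In this formula, $\delta=e_3$ and

$$
\beta=\frac{\cot\theta}{2\sqrt2\,\bar\zeta},\qquad
\tau=-\frac{ia\sin\theta}{\sqrt2\,\Sigma},\qquad
\bar\pi=-\frac{ia\sin\theta}{\sqrt2\,\bar\zeta^{2}} .
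$$

These facts are identities with coefficients rational in $r$, so they remain valid on the ray. The three scalar coefficients in (19) have denominators dividing $\Sigma^2$. The covector $e_{1\mu}$ is polynomial, and $e_{3\mu}$ has denominator $\bar\zeta$. In the $e_3e_3$ term, the scalar coefficient involves only $\zeta$. Therefore $\Sigma^3h^\Phi$ is obtained from $\Phi$ by an operator with polynomial coefficients. This is the reason for the prefactor in (8).

**Proposition 2.** For $\omega\in\mathcal W$, the map $T:\mathcal M^\pm(\omega)\to\mathcal K(\omega)$ is bijective, and $\mathcal M^\pm(\omega)\subset\mathcal A$. Given a compact $Z\subset\mathcal W$, there are $C,k,\nu$ such that every $u\in\mathcal S^\pm$ satisfies

$$
d(\omega)^\nu\|u\|\le C\|E(\omega)u\|_k\qquad(\omega\in Z),
\tag{20}
$$

$$
\mathrm{dist}\big(u,\mathcal M^\pm(\omega_*)\big)\le C\|E(\omega_*)u\|_k\qquad(\omega_*\in Q\cap Z).
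\tag{21}
$$

*Proof.* By (F2) and Lemma 1, $h_{33}\lesssim Tu$. Parity gives $h_{44}(\theta)=\pm h_{33}(\pi-\theta)$, so also $h_{44}\lesssim Tu$.

For the other components, apply the weight rule to

$$
2R^{(1)}_{bc}=-\Box h_{bc}-\nabla_b\nabla_c\,h^e{}_e+\nabla^e\nabla_bh_{ce}+\nabla^e\nabla_ch_{be}.
$$

The components $h_{33},h_{34},h_{44}$ have weight $0$, the components $h_{23},h_{24}$ have weight $-1$, and $h_{22}$ has weight $-2$. Two derivatives raise the weight by at most two. The part that raises it by exactly two preserves spin weight and is homogeneous of degree two in $D,\rho,\bar\rho$. Its $D^2$ coefficient is found by replacing $\nabla_1$ by $D$ and the other derivatives by zero. Using $g_{12}=-1$ and $g_{34}=1$, we obtain

$$
\begin{aligned}
R^{(1)}_{11}&=-(D^2+\cdots)h_{34},\\
2R^{(1)}_{1b}&=-(D^2+\cdots)h_{2b}+F_b[h_{33},h_{34},h_{44}],\qquad b=3,4,\\
2R^{(1)}_{12}&=-(D^2+\cdots)h_{22}+F_2[h_{33},h_{34},h_{44},h_{23},h_{24}].
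\end{aligned}
$$

Each parenthesis is a transport operator. Each $F_b$ is a differential operator with smooth, polynomially bounded coefficients, and is continuous on $\mathcal S$. Successive applications of Lemma 1 give

$$
u\lesssim\big(Tu,\ E(\omega)u\big)\qquad(u\in\mathcal S^\pm).
\tag{22}
$$

By (F1), $T$ maps $\mathcal M^\pm$ into $\mathcal K$. By (22), it is injective there.

To prove surjectivity, take $\psi\in\mathcal K$ and put $\Phi=PD^{-4}\psi\in\mathcal A$. Equation (18) gives $O_2\Phi=0$. By (F3), the tensor $h=h^\Phi\pm Ph^\Phi$ corresponds to some $u\in\mathcal M^\pm\cap\mathcal A$. From (19),

$$h_{33}=\mp(D-\bar\rho)(D+3\bar\rho)P\Phi .$$

Since $\bar\rho=-1/\bar\zeta$,

$$
(D-\bar\rho)^3(D+3\bar\rho)=\bar\zeta^{-1}D^3(\bar\zeta D-3)=D^4 .
$$

By (F2), $Tu$ is a nonzero constant times $D^4P\Phi=\psi$. This proves surjectivity, and hence also $\mathcal M^\pm\subset\mathcal A$.

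Finally, (F1) gives $O_{-2}Tu\lesssim E(\omega)u$. Combining (13) with (22) proves (20). For (21), choose $\psi_*$ close to $Tu$ using (14), and choose $u_*\in\mathcal M^\pm(\omega_*)$ with $Tu_*=\psi_*$. Then apply (22) to $u-u_*$. ∎

The proof never divides by a Teukolsky-Starobinsky constant, so algebraically special frequencies need no separate treatment.

## V. Quasinormal frequencies

### A. Exponential approximation

Let $\Pi_N$ be the orthogonal projection onto $X_N$.

**Lemma 4.** If $u\in\mathcal A\cap\mathcal S^\pm$, then for each $k$ there are $C,c$ such that $\|u-\Pi_Nu\|_k\le Ce^{-cN}$.

*Proof.* By Lemma 3 and (6), it suffices to treat $k=0$. Since $\ell_N\ln\ell_N\ge cN$ for large $N$, the angular truncation error is $O(e^{-cN})$. It remains to approximate a radial factor $f$ in $\mathcal R_N$.

Consider

$$G(z)=\int_0^\infty e^{-zt}f(t-\varepsilon)\,dt .$$

Rotating the path through the angles $\pm\varepsilon$ continues $G$ to the half-planes $\mathrm{Re}(ze^{\pm i\varepsilon})\ge-\varepsilon/2$, where it is bounded. We may therefore move the inversion contour to the two rays

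$$z=-\varepsilon/4+te^{\pm i(\pi+\varepsilon)/2},\qquad t\ge0 .$$

With $\lambda=-z$, this gives

$$
f(x)=\int_\Gamma e^{-\lambda x}\mu(\lambda)\,d\lambda,\qquad
\mathrm{Re}\,\lambda\ge c(1+|\lambda|),\qquad |\mu(\lambda)|\le Ce^{-c|\lambda|}.
\tag{23}
$$

The decay of $\mu$ comes from the factor $e^{-\varepsilon\lambda}$ produced by the shift.

The coefficient of $e^{-\lambda x}$ along $\phi_n$ is $\hat\phi_n(\lambda)$. By (11), the sum of the squared moduli of these coefficients telescopes, and

$$
\mathrm{dist}(e^{-\lambda x},\mathcal R_N)=\frac1{\sqrt{2\,\mathrm{Re}\,\lambda}}\prod_{j=0}^J\left|\frac{\lambda-2^j}{\lambda+2^j}\right|^N .
\tag{24}
$$

Every factor in the product is at most one. If $\lambda\in\Gamma$ and $|\lambda|\le N$, some $2^j$ satisfies $c\le|\lambda|/2^j\le1$. For that $j$,

$$
\left|\frac{\lambda-2^j}{\lambda+2^j}\right|^2=1-\frac{4\cdot2^j\,\mathrm{Re}\,\lambda}{|\lambda+2^j|^2}\le1-c .
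$$

So (24) is $O(e^{-cN})$ on this part of $\Gamma$. On the part $|\lambda|>N$, the integral of $|\mu|$ is $O(e^{-cN})$. Integrating (24) against $|\mu|$ completes the proof. ∎

### B. Proof of Theorem 1

Discreteness of $Q$ and the equality of the dimensions follow from Propositions 1 and 2.

*Statement 1.* If $u\in X_N$, then $E(\omega)u\in Y_N$. By (20) and Lemma 3,

$$d(\omega)^\nu\|u\|\le CN^p\|E(\omega)u\| .$$

*Statement 2.* Lemma 4 holds uniformly on the unit sphere of the finite-dimensional space $\mathcal M^\pm(\omega_*)$. For $u$ on that sphere and large $N$, we have $\|\Pi_Nu\|\ge1/2$ and

$$\|E(\omega_*)\Pi_Nu\|=\|E(\omega_*)(\Pi_Nu-u)\|\le Ce^{-cN}.$$

The min-max principle gives the bound on $\sigma_{n_*}$.

Every subspace of $X_N$ of dimension $n_*+1$ contains a unit vector $u$ orthogonal to $\mathcal M^\pm(\omega_*)$. For this vector, (21) and Lemma 3 give $1\le CN^p\|E(\omega_*)u\|$. This is the bound on $\sigma_{n_*+1}$.

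*Statement 3.* On the disc, $d(\omega)\ge c|\omega-\omega_*|$. Statements 1 and 2 and minimality give

$$
cN^{-p}|\omega_N-\omega_*|^\nu\le\sigma_1(N,\omega_N)\le\sigma_1(N,\omega_*)\le Ce^{-cN}.
$$

This proves the frequency estimate. By Lemma 3, $\partial_\omega\mathbb D_N$ has norm at most $CN^p$ on the disc. Therefore $\|E(\omega_*)u_N\|\le Ce^{-cN}$. Equation (21) and Lemma 3 now give $\|u_N-u_N^*\|\le Ce^{-cN}$.

*Statement 4.* Statement 2 places each of the finitely many points of $Q\cap Z$ below the threshold for large $N$. Statement 1 shows that any point below the threshold has $d(\omega)\le Ce^{-c\sqrt N}$. Since $Q\setminus Z$ is at positive distance from $Z$, the nearby QNM belongs to $Z$. ∎

The argument for statement 3 does not require an exact minimizer. It applies to any frequency in the disc and any unit vector whose residual is exponentially small in $N$.

## VI. Extraction of the metric at real radii

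Theorem 1 gives the metric on the complex ray. To return to the physical exterior, we use Leaver's variable

$$y=\frac{r-r_+}{r-r_-}.$$

It maps $\mathrm{Re}\,r>1$ onto the unit disc and the real exterior onto $[0,1)$. For $\alpha>0$, let $\tilde u_N$ be the Taylor polynomial of $u_N$ in $y$ at $y=0$, of degree $\lfloor\alpha N\rfloor$. Its coefficients are explicit linear combinations of the computed spectral coefficients.

**Theorem 2.** In the setting of statement 3 of Theorem 1, fix a sufficiently small $\alpha>0$. For every $r_1>r_+$, there are $C,c>0$ such that

$$
\sup_{r_+\le r\le r_1}\ \sup_{S^2}\ |\tilde u_N-u_N^*|\le Ce^{-cN}.
$$

The exact modes $u_N^*$ satisfy $\|u_N^*\|\to1$.

*Proof.* The last assertion follows from Theorem 1. The $u_N^*$ form a bounded family in a finite-dimensional subspace of $\mathcal A$. They are therefore holomorphic and locally uniformly bounded in $|y|<1$.

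Put $w_N=u_N-u_N^*$. Theorem 1, Lemma 3, Eq. (6) and Sobolev's inequality give $|w_N|\le Ce^{-cN}$ for real $x\ge0$. Lemma 3 also gives $|w_N|\le e^{CN}$ on a fixed complex disc $|x|\le x_1$. Both bounds are uniform on $S^2$.

Apply the two-constants theorem to this disc slit along $[0,x_1]$. The harmonic measure of the slit tends to one as $x\to0$. Hence $|w_N|\le Ce^{-c_1N}$ on a smaller fixed disc $|y|\le y_1<1$.

By Cauchy's estimate, the $n$th Taylor coefficient of $w_N$ in $y$ is at most $Ce^{-c_1N}y_1^{-n}$. Choose $\alpha$ with $\alpha\ln(1/y_1)\le c_1/2$. The Taylor polynomials of $u_N$ and $u_N^*$ then differ by at most $CNe^{-c_1N/2}$ on $|y|\le1$.

Finally, choose $y_2$ with $y(r_1)<y_2<1$. On $0\le y\le y(r_1)$, the Taylor remainder of $u_N^*$ is at most $C\,(y(r_1)/y_2)^{\alpha N}$. Adding the two errors proves the theorem. ∎

Inserting $(\omega_N,\tilde u_N)$ into (8) therefore approximates an exact QNM metric with exponentially small error on every compact subset of the exterior and future horizon.

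## VII. Concluding remarks

The accuracy reported in [3,6] rests on comparison with Teukolsky data for particular modes and sampled spins. For the scheme constructed here, exponential convergence is a theorem for every $|a|<1$ and every QNM of nonzero frequency, including all overtones and multipoles. It holds for both the frequency and the metric, with the same growth in the number of unknowns as in [3]. Each parity sector reproduces the Teukolsky spectrum and the dimension of its mode spaces. The method needs no separate test of gauge constraints and no identification of gauge modes.

The result has definite limits. It concerns the modified scheme, and does not prove convergence of the original Regge-Wheeler scheme. The constants are not explicit, and we do not claim uniformity as $|a|\to1$ or as the frequency window grows. The estimates assume exact arithmetic and do not address the convergence of a particular minimization routine. Whether this scheme is more accurate than existing codes at a given finite $N$ is a numerical question that we have not tested.

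The algorithm does not use the Teukolsky equation, but the proof does. An extension to other backgrounds would require analogues of (20) and (21), together with analyticity of the modes. With those in hand, the approximation argument of Sec. V could be reused, at a rate set by the angular regularity of the modes.

## Appendix: Symbols

- $x,\eta,\varpi$: ray parameter, ray direction and complex decay rate, Sec. II B.
- $D=\partial_r+i\omega$: derivative along $e_1$, acting on profiles.
- $P$: equatorial reflection.
- $O_s,\Lambda_s$: Teukolsky and angular operators, Eqs. (3) and (4).
- $\mathcal W,Q,d(\omega)$: frequency sector, QNM frequencies, and distance to them capped at one.
- $\mathcal S,\mathcal S^\pm,\mathcal A$: rapidly decreasing profiles, gauge-fixed profiles of definite parity, and the analytic class of Sec. IV A.
- $E,T$: linearized Ricci operator and linearized Weyl scalar.
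- $\mathcal K,\mathcal M^\pm$: Teukolsky and metric mode spaces.
- $X_N,Y_N,\mathbb D_N,\sigma_j$: trial space, residual space, rectangular matrix and its singular values.

## References

[1] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973); S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[2] E. W. Leaver, Proc. R. Soc. A **402**, 285 (1985).

[3] A. K.-W. Chung, P. Wagle and N. Yunes, *Spectral method for metric perturbations of black holes: Kerr background case in general relativity*, arXiv:2312.08435.

[4] J. L. Blázquez-Salcedo, F. S. Khoo, J. Kunz and L. M. González-Romero, *Quasinormal modes of Kerr black holes using a spectral decomposition of the metric perturbations*, arXiv:2312.10754.

[5] A. K.-W. Chung and N. Yunes, arXiv:2405.12280 and arXiv:2406.11986.

[6] A. K.-W. Chung, *METRICS: An open-source framework for metric perturbations with spectral methods in the Regge-Wheeler and harmonic gauges*, arXiv:2612.35641.

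[7] T. Stucker, *Quasinormal modes for the Kerr black hole*, arXiv:2407.04612.

[8] S. Ogawa, T. Hirose and O. Morikawa, *Kerr quasinormal modes and excitation factors from complex scaling*, arXiv:2612.19689.

[9] A. Vasy, Invent. Math. **194**, 381 (2013); C. M. Warnick, Commun. Math. Phys. **333**, 959 (2015).

[10] S. R. Green, S. Hollands and P. Zimmerman, Class. Quantum Grav. **37**, 075001 (2020).

[11] N. Loutrel, J. L. Ripley, E. Giorgi and F. Pretorius, Phys. Rev. D **103**, 104017 (2021).

[12] D. Li and N. Yunes, *Metric reconstruction for generic black-hole perturbations*, arXiv:2605.11080.

[13] L. Andersson, D. Häfner and B. F. Whiting, arXiv:2207.12952.

[14] M. J. Colbrook and A. Townsend, *Avoiding discretization issues for nonlinear eigenvalue problems*, arXiv:2305.01691; M. J. Colbrook and C. Drysdale, *Universal methods for nonlinear spectral problems*, arXiv:2504.17012.

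[15] W. H. Kautz, IRE Trans. Circuit Theory **1**, 29 (1954); J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain* (American Mathematical Society, 1935).

[16] D. J. Newman, Michigan Math. J. **11**, 11 (1964).

[17] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chaps. 4 and 5; W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Wiley, 1965).

[18] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).

[19] R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978).

[20] P. L. Chrzanowski, Phys. Rev. D **11**, 2042 (1975); L. S. Kegeles and J. M. Cohen, Phys. Rev. D **19**, 1641 (1979).
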